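\documentclass{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cok}{\mathrm{cok}}

\numberwithin{equation}{section}

\begin{document}

\title[The cokernel of a polynomial in a random matrix with fixed residue]{The cokernel of a polynomial in a random matrix with fixed residue: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(t)$ be a monic polynomial over $\bZ/p^{k}\bZ$ that is irreducible modulo the prime $p$, and let $X$ be a uniform random lift to $\bZ/p^{k}\bZ$ of a fixed square matrix over $\bF_{p}$. Cheong, Liang, and Strand found an exact formula for the distribution of the cokernel of $P(X)$. We give a short, self-contained proof of their theorem. We condition on all but $r$ columns of $X$, where $r$ is the minimal number of generators of the cokernel over $R = (\bZ/p^{k}\bZ)[t]/(P(t))$. The remaining columns then give $r$ independent uniform relations in $pR^{r}$, and a classical count of submodules finishes the proof. We also deduce the corresponding formula for polynomials that are square-free modulo $p$.
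\end{abstract}

\maketitle

\section{Introduction}

For a commutative ring $A$, write $\M_{n}(A)$ for the ring of $n \times n$ matrices over $A$. If $X \in \M_{n}(A)$ and $P(t) \in A[t]$ is monic, then the cokernel $\cok(P(X)) = A^{n}/P(X)A^{n}$ is a module over $A[t]/(P(t))$, on which $t$ acts as $X$. For finite $A$, one can ask how often each module occurs. This question refines that of counting the solutions of $P(X) = 0$, since these are the matrices with the largest possible cokernel.

Throughout, $p$ is a prime, $k$ and $n$ are positive integers, and $A := \bZ/p^{k}\bZ$. When $P(t)$ is irreducible modulo $p$, Cheong, Liang, and Strand \cite[Theorem 1.3]{CLS} answered the question within each residue class of matrices modulo $p$. Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{thm}[Cheong--Liang--Strand]\label{main}
Let $P(t) \in A[t]$ be monic and irreducible modulo $p$. Put $R := A[t]/(P(t))$, let $G$ be a finite $R$-module, and write
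\begin{itemize}
	\item $q := p^{\deg(P)}$, so that $R/pR = \bF_{q}$,
	\item $r := \dim_{\bF_{q}}(G/pG)$, and
	\item $u := \dim_{\bF_{q}}(p^{k-1}G)$.
\end{itemize}
If $\bar{X} \in \M_{n}(\bF_{p})$ satisfies $\cok(P(\bar{X})) \simeq G/pG$, then under the uniform distribution on $\M_{n}(A)$,
\[\underset{X \in \M_{n}(A)}{\Prob}\left(\begin{array}{c}
\cok(P(X)) \simeq G \text{ and}\\
X \equiv \bar{X} \pmod{p}
\end{array}\right)
= p^{-n^{2}}\,\frac{q^{r^{2}}\prod_{i=1}^{r}(1 - q^{-i})^{2}}{|\Aut_{R}(G)|\prod_{i=1}^{u}(1 - q^{-i})}.\]
\end{thm}

\begin{rmk}
We read $\simeq$ as an isomorphism of $R$-modules. Reading it as an isomorphism of abelian groups gives the same statement. Indeed, $R$ is a quotient of a discrete valuation ring with uniformizer $p$, so a finite $R$-module is a direct sum of modules $R/p^{e}R$. The underlying group of $R/p^{e}R$ is $(\bZ/p^{e}\bZ)^{\deg(P)}$, so the group determines the module.
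\end{rmk}

A separate short argument extends the formula to polynomials that are square-free modulo $p$. The resulting statement is \cite[Conjecture 1.5]{CLS}.

\begin{cor}\label{sqfree}
Let $P_{1}(t), \dots, P_{l}(t) \in A[t]$ be monic, with distinct irreducible reductions modulo $p$. For each $j$, let $G_{j}$ be a finite module over $R_{j} := A[t]/(P_{j}(t))$, and define $q_{j}, r_{j}, u_{j}$ as in Theorem \ref{main}. If $\bar{X} \in \M_{n}(\bF_{p})$ satisfies $\cok(P_{j}(\bar{X})) \simeq G_{j}/pG_{j}$ for all $j$, then
\[\underset{X \in \M_{n}(A)}{\Prob}\left(\begin{array}{c}
\cok(P_{j}(X)) \simeq G_{j} \text{ for all } j\\
\text{and } X \equiv \bar{X} \pmod{p}
\end{array}\right)
= p^{-n^{2}}\prod_{j=1}^{l}\frac{q_{j}^{r_{j}^{2}}\prod_{i=1}^{r_{j}}(1 - q_{j}^{-i})^{2}}{|\Aut_{R_{j}}(G_{j})|\prod_{i=1}^{u_{j}}(1 - q_{j}^{-i})}.\]
\end{cor}

\subsection{Earlier proofs of Theorem \ref{main}}
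For $u = 0$, the theorem is equivalent to a statement about Haar-random matrices over the $p$-adic integers $\bZ_{p}$. In that case, Friedman and Washington \cite{FW} proved it for $\deg(P) = 1$, and Cheong and Kaplan \cite{CK} for $\deg(P) \leq 2$. The general proof in \cite{CLS} begins with Lee's observation \cite{Lee} that $\cok(P(X))$ is the cokernel over $R$ of $X - \bar{t}I_{n}$, where $\bar{t} \in R$ is the class of $t$. The difficulty is that this matrix is far from being a uniform lift of its residue, because the entries of $X$ lie in the subring $A$ of $R$. In \cite{CLS}, it is compared with a uniform lift by explicit matrix transformations and an induction on $k$. The lifts over $R$ with a given cokernel are then counted one $p$-adic digit at a time.

The closest later work that we know of is by Cheong and Huang \cite{CH}. Their Theorem 1.7 treats every monic polynomial over $\bZ_{p}$, and it contains the case $u_{1} = \cdots = u_{l} = 0$ of Corollary \ref{sqfree}. They make the same comparison by proving a Weierstrass preparation theorem over the noncommutative ring $\M_{n}(\bZ_{p})$, and they count the lifts using minimal resolutions.

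Our proof of Theorem \ref{main} does not need this comparison. Once suitable $n - r$ columns are fixed, the randomness in the other $r$ columns is already exactly uniform (Lemma \ref{key}). We use no induction on $k$, no preparation theorem, no moment inversion, and no formula for $|\Aut_{R}(G)|$. The cases $u = 0$ and $u > 0$ are handled together.

\subsection{Sources of the ideas}
Lemma \ref{Lee} is due to Lee. Lemma \ref{count} is also known: see \cite{FW} for $u = 0$, and \cite[Lemma 3.5]{CLS} and \cite[Section 3]{CH} in general. We prove it by the classical method of summing over the possible column spans, which goes back to \cite{CL, FW}. For a uniform lift over $R$, the reduction to an $r \times r$ matrix appears in \cite{CK, CLS}. Conditioning on columns is a standard technique for random matrices; see, for example, \cite{Map, NW}. Applying a surjection to the columns is the first step of Wood's moment computation \cite{Woo}, which Cheong and Yu \cite{CY} adapted to $X - \bar{t}I_{n}$. The idea that only part of the lift needs to be uniform appears in \cite[Theorem 1.8]{CH}, where it is derived from the uniform case by the moment method. What we contribute are the direct proofs of Lemmas \ref{span} and \ref{key}. None of the works cited here is assumed in the proofs below.

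\section{Theorem \ref{main} implies Corollary \ref{sqfree}}\label{more}

This section is not needed for Theorem \ref{main}, whose proof is entirely contained in Section \ref{proof}. We borrow from that section the elementary facts (N) and (U) and Lemma \ref{Lee}, none of which requires irreducibility.

\begin{lem}\label{span}
Let $P(t) \in A[t]$ be any nonconstant monic polynomial, let $R := A[t]/(P(t))$, and fix $\bar{X} \in \M_{n}(\bF_{p})$. Let $X$ be a uniform lift of $\bar{X}$ to $\M_{n}(A)$, and let $Z$ be a uniform lift of $\bar{X} - \bar{t}I_{n} \in \M_{n}(R/pR)$ to $\M_{n}(R)$. Then the submodules $(X - \bar{t}I_{n})R^{n}$ and $ZR^{n}$ of $R^{n}$ have the same distribution.
\end{lem}

\begin{proof}
Fix one lift $X_{0}$ of $\bar{X}$ and put $Z_{0} := X_{0} - \bar{t}I_{n}$. A submodule $N$ has probability zero in both models unless $N + pR^{n} = Z_{0}R^{n} + pR^{n}$, so assume this equality. By \eqref{onto}, we have $A^{n} + N + pR^{n} = R^{n}$. By (N), we get $A^{n} + N = R^{n}$, and hence
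\[pA^{n} + pN = pR^{n}.\]
The columns of $X - \bar{t}I_{n}$ and of $Z$ arise from those of $Z_{0}$ by adding independent uniform elements of $pA^{n}$ and of $pR^{n}$, respectively. These two groups have the same image in $R^{n}/pN$, so by (U) the two tuples of columns have the same distribution modulo $pN$. This suffices, because by (N) a submodule $L \subset R^{n}$ equals $N$ if and only if $L + pN = N$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{main} implies Corollary \ref{sqfree}]
Apply Lemma \ref{span} to $P := P_{1} \cdots P_{l}$. The ideals $(P_{j}(t))$ of $A[t]$ are pairwise comaximal by (N), so $R \simeq R_{1} \times \cdots \times R_{l}$, and the components $Z_{j} \in \M_{n}(R_{j})$ of $Z$ are independent. By Lemma \ref{Lee}, the module $\cok(P_{j}(X))$ is the quotient of $R_{j}^{n}$ by the $j$-th component of $(X - \bar{t}I_{n})R^{n}$. So the isomorphism classes of the $\cok(P_{j}(X))$ have the same joint distribution as those of the $R_{j}^{n}/Z_{j}R_{j}^{n}$. In particular, they are independent given $X \equiv \bar{X} \pmod{p}$. It remains to multiply the $l$ conditional probabilities supplied by Theorem \ref{main} and the probability $p^{-n^{2}}$ of the congruence.
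\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Strategy for proof of Theorem \ref{main}}
The module $\cok(P(X))$ is the quotient of $R^{n}$ by the $n$ columns of $X - \bar{t}I_{n}$. We first divide by $n - r$ columns that are linearly independent modulo $p$, which leaves a free module $R^{r}$. The point is that the subgroup $A^{n}$ of $R^{n}$ maps \emph{onto} this quotient. Therefore the other $r$ columns become uniform in $pR^{r}$, although each of them varies only in a coset of $pA^{n}$.

We write $\cok_{R}(Z) := R^{m}/ZR^{m}$ for $Z \in \M_{m}(R)$. The case $r = 0$ is included throughout, with the usual conventions for empty matrices and products.

\subsection{Useful lemmas}
We use two elementary facts, the first of which is Nakayama's lemma over $A$.
\begin{itemize}
	\item[(N)] If $L$ is a subgroup of an $A$-module $M$ and $L + pM = M$, then $L = M$. Indeed, substituting the equality into itself gives $M = L + p^{2}M = \cdots = L$, as $p^{k}M = 0$.
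	\item[(U)] A homomorphism $f$ of finite abelian groups sends a uniform element of a coset $v + H$ to a uniform element of $f(v) + f(H)$. Indeed, the nonempty fibers of $f$ on $v + H$ all have the same size.
\end{itemize}

\begin{lem}[Lee]\label{Lee}
Let $P(t) \in A[t]$ be nonconstant and monic, let $R := A[t]/(P(t))$, and let $X \in \M_{n}(A)$. The inclusion $A^{n} \subset R^{n}$ induces an $R$-linear isomorphism $\cok(P(X)) \simeq \cok_{R}(X - \bar{t}I_{n})$. In particular,
\begin{equation}\label{onto}
A^{n} + (X - \bar{t}I_{n})R^{n} = R^{n}.
\end{equation}
\end{lem}

\begin{proof}
For $v \in A^{n}$, we have $\bar{t}^{i}v \equiv X^{i}v$ modulo $(X - \bar{t}I_{n})R^{n}$. So the map $A^{n} \to \cok_{R}(X - \bar{t}I_{n})$ is onto and kills $P(X)A^{n}$. The $R$-linear map $R^{n} \to \cok(P(X))$ given by $\sum_{i} \bar{t}^{i}v_{i} \mapsto [\sum_{i} X^{i}v_{i}]$, for $v_{i} \in A^{n}$, kills $(X - \bar{t}I_{n})R^{n}$ and induces the inverse.
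\end{proof}

From here on, $P$, $R$, $G$, $q$, $r$, $u$, and $\bar{X}$ are as in Theorem \ref{main}.

\begin{lem}\label{count}
If $Y$ is uniform in $p\M_{r}(R)$, then
\[\Prob(\cok_{R}(Y) \simeq G) = \frac{|\GL_{r}(\bF_{q})|}{|\Aut_{R}(G)|}\prod_{i=u+1}^{r}(1 - q^{-i}).\]
\end{lem}

\begin{proof}
By (N), an $r$-tuple of elements generates $G$ if and only if it reduces to a basis of $G/pG$. So there are $|\GL_{r}(\bF_{q})|\,|pG|^{r}$ surjective $R$-linear maps $R^{r} \to G$. Two of them have the same kernel exactly when they differ by an automorphism of $G$, which is then unique. Hence
\begin{equation}\label{number}
\#\{\text{submodules } N \subset R^{r} : R^{r}/N \simeq G\} = \frac{|\GL_{r}(\bF_{q})|\,|pG|^{r}}{|\Aut_{R}(G)|}.
\end{equation}

Fix such an $N$. The quotient map $R^{r} \to G$ is an isomorphism modulo $p$, so $N \subset pR^{r}$ and $pR^{r}/N \simeq pG$. We claim that $\dim_{\bF_{q}}(N/pN) = r - u$. Since $N$ is finite, $N/pN$ has the same size as the kernel of multiplication by $p$ on $N$. Since $R$ is free over $A$, that kernel is $N \cap p^{k-1}R^{r}$. This is the kernel of the surjection $p^{k-1}R^{r} \to p^{k-1}G$ between $\bF_{q}$-vector spaces of dimensions $r$ and $u$, which proves the claim.

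The $r$ columns of $Y$ all lie in $N$ with probability $|pG|^{-r}$. Given this event, they are independent and uniform in $N$, and by (N) they generate $N$ if and only if they span $N/pN$. By (U), the chance of this is the probability that a uniform $(r-u) \times r$ matrix over $\bF_{q}$ has linearly independent rows. Choosing the rows one at a time, we get
\begin{equation}\label{each}
\Prob(YR^{r} = N) = |pG|^{-r}\prod_{i=u+1}^{r}(1 - q^{-i}).
\end{equation}
The lemma follows on multiplying \eqref{number} by \eqref{each}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The remaining step is the following lemma.

\begin{lem}\label{key}
Let $X$ be a uniform lift of $\bar{X}$ to $\M_{n}(A)$, and let $Y$ be uniform in $p\M_{r}(R)$. Then the isomorphism classes of $\cok(P(X))$ and $\cok_{R}(Y)$ have the same distribution.
\end{lem}

\begin{proof}[Proof that Lemma \ref{key} implies Theorem \ref{main}]
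The event $X \equiv \bar{X} \pmod{p}$ has probability $p^{-n^{2}}$. By Lemmas \ref{key} and \ref{count}, the probability in the theorem is therefore
\[p^{-n^{2}}\,\frac{|\GL_{r}(\bF_{q})|}{|\Aut_{R}(G)|}\prod_{i=u+1}^{r}(1 - q^{-i}).\]
Since $|\GL_{r}(\bF_{q})| = q^{r^{2}}\prod_{i=1}^{r}(1 - q^{-i})$, this is the stated formula.
\end{proof}

\begin{rmk}
A special case shows why Lemma \ref{key} should hold. Let $\bar{X}$ be the companion matrix of $P(t)$ modulo $p$, so that $n = \deg(P)$ and $r = 1$. Keep the first $n - 1$ columns of $X$ in companion form and lift only the last column at random. Then $X$ is the companion matrix of $P(t) + pg(t)$, where $g(t) \in A[t]$ is uniform of degree less than $n$. So $\cok(P(X)) \simeq R/(pg(\bar{t}))$, and $pg(\bar{t})$ is uniform in $pR$. The $n$ entries of one column over $A$ have combined into one uniform relation over $R$.
\end{rmk}

\subsection{Proof of Lemma \ref{key}}
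Denote the columns of $X - \bar{t}I_{n}$ by $z_{1}, \dots, z_{n} \in R^{n}$. They are independent, and each is uniform in a fixed coset of $pA^{n}$.

\begin{proof}[Proof of Lemma \ref{key}]
By Lemma \ref{Lee} with $k = 1$, the matrix $\bar{X} - \bar{t}I_{n}$ over $\bF_{q}$ has cokernel isomorphic to $G/pG$, so it has rank $n - r$. Choose a set $J$ of $n - r$ indices whose columns form a basis of its column space. We condition on arbitrary values of the $z_{j}$ for $j \in J$. Since $J$ depends only on $\bar{X}$, this does not affect the distribution of the other $r$ columns.

The $z_{j}$ with $j \in J$ are linearly independent modulo $p$. They extend to a basis of $R^{n}$, because a square matrix over $R$ that is invertible modulo $p$ is invertible. So we can choose an $R$-linear surjection
\[\pi \colon R^{n} \to R^{r} \qquad\text{with}\qquad \ker(\pi) = \sum_{j \in J}Rz_{j},\]
depending only on the fixed columns. By Lemma \ref{Lee},
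\begin{equation}\label{pres}
\cok(P(X)) \simeq R^{r}\Big/\sum_{i \notin J}R\,\pi(z_{i}).
\end{equation}

By the choice of $J$, every column $z_{i}$ lies in $\ker(\pi) + pR^{n}$, so $\pi(z_{i}) \in pR^{r}$. Applying $\pi$ to \eqref{onto} therefore gives $\pi(A^{n}) + pR^{r} = R^{r}$. By (N), we get $\pi(A^{n}) = R^{r}$, and hence
\[\pi(pA^{n}) = pR^{r}.\]
By (U), each $\pi(z_{i})$ with $i \notin J$ is uniform in a coset of $pR^{r}$. This coset is $pR^{r}$ itself, since $\pi(z_{i}) \in pR^{r}$. These $r$ random vectors are also independent, so they are the columns of a uniform matrix in $p\M_{r}(R)$. By \eqref{pres}, the conditional distribution of $\cok(P(X))$ is that of $\cok_{R}(Y)$. As this holds for all values of the fixed columns, the lemma follows.
\end{proof}

\end{document}
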